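\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ee}{{\mathbf e}}

\title{A self-dual formula for orbifold Euler characteristics
of invertible polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of W.~Ebeling and S.~M.~Gusein-Zade, replacing an invertible
polynomial $f$ in $n$ variables and a group $G$ of its diagonal symmetries by
the dual pair $(\widetilde f,\widetilde G)$ multiplies the reduced orbifold
Euler characteristic of the Milnor fibre by $(-1)^n$. We give a short
self-contained proof. It expresses this invariant as a signed count of elements
of $G\times\widetilde G$ in which the two groups play the same role.
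The critical points of $f$ need not be isolated.
\end{abstract}

\section*{Introduction}
The mirror construction of P.~Berglund and T.~H\"ubsch \cite{BH1} takes an
invertible polynomial $f$ in $n$ variables to the polynomial $\widetilde f$ with
the transposed matrix of exponents. Its orbifold version \cite{BH2} also takes a
group $G$ of diagonal symmetries of $f$ to a group $\widetilde G$ of diagonal
symmetries of $\widetilde f$. W.~Ebeling and S.~M.~Gusein-Zade \cite{EG1} proved
that this operation multiplies the reduced orbifold Euler characteristic of the
Milnor fibre by $(-1)^n$.

Their proof cuts the two Milnor fibres into pieces lying in coordinate tori and
compares the pieces by way of the maximal symmetry groups. It takes two results
from \cite{EG2}. One is the value of the Euler characteristics of the pieces,
found there with Varchenko's formula \cite{Var}. The other is a lemma saying that
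certain isotropy subgroups of the two maximal groups are dual to each other.
A computation with orders of subgroups then matches the pieces, and the open
torus is treated separately. In \cite[Section~4]{EG3}, the last step was
shortened to a deduction from the equivariant Saito duality of \cite{EG2}, which
rests on the same two results. Finer dualities are also known, with longer
proofs. The one for E-functions \cite{EGT} concerns isolated critical points and
uses the classification into chains and loops. The one for irregular Hodge
numbers \cite{HL} allows non-isolated critical points and uses degenerations and
tropical geometry.

Here we find the dual group directly in the geometry of the single pair $(f,G)$.
On the quotient by $G$ of each coordinate torus that contributes, the monomials
of $f$ define a covering. By the definition of $\widetilde G$, its degree is the
number of elements of $\widetilde G$ which move only a given set of coordinates.
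This yields formula (\ref{formula}) below, from which the duality can be read
off. The lemma on isotropy subgroups and the computation with orders are not
needed, and the one case of Varchenko's formula that we use is proved in a few
lines. Since we work with the complement of the Milnor fibre, no torus is
exceptional.

Several ingredients come from earlier work. The decomposition into tori and the
role of the zero blocks of the matrix of exponents are taken from
\cite{EG1,EG2}, and the terms of (\ref{formula}) can be recovered from the
computations in \cite{EG1,EG3}. What we add is the direct derivation. The
description of $\widetilde G$ by invariant monomials goes back to
\cite{Kreuzer,Krawitz} (see \cite{Borisov} for its lattice form), and the
covering given by the monomials is a familiar tool (see, e.g., \cite{Gammage}).
The plan of proving a duality through an expression symmetric in the two sides
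is also followed in \cite{EGT,HL}.

\section{Invertible polynomials and dual groups}
Let $E=(E_{ij})$ be an $n\times n$ matrix of non-negative integers whose rows
$E_1,\dots,E_n$ are linearly independent. We write
$x^m=x_1^{m_1}\cdots x_n^{m_n}$ for $m\in\ZZ^n$. The {\em invertible polynomial}
with the matrix $E$ is
$$
f(x)=x^{E_1}+\dots+x^{E_n},
$$
and its {\em transpose} $\widetilde f$ is the one with the matrix $E^T$.
(Arbitrary non-zero coefficients give nothing new: they are removed by a diagonal
change of variables, which commutes with all the group actions below.)
The diagonal symmetries of $f$ form the finite group
$$
G_f=\{g\in(\CC^*)^n: g^{E_1}=\dots=g^{E_n}=1\}.
$$

For a row vector $\alpha\in\QQ^n$, put
$\ee[\alpha]=(e^{2\pi i\alpha_1},\dots,e^{2\pi i\alpha_n})$. The group
$G_{\widetilde f}$ consists of the $\ee[\alpha]$ with $\alpha E\in\ZZ^n$.
The canonical pairing of $\ee[\alpha]\in G_{\widetilde f}$ with
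$g=\ee[\beta]\in G_f$ is defined as
$$
\exp(2\pi i\,\alpha E\beta^T)=g^{\alpha E}.
$$
The left hand side shows that it stays the same when $f$ and $\widetilde f$
exchange roles.

\begin{definition}[\cite{BH2}]
The group $\widetilde G$ {\em dual} to a subgroup $G\subset G_f$ consists of the
elements of $G_{\widetilde f}$ which pair trivially with $G$.
\end{definition}

Let $M=\{m\in\ZZ^n: g^m=1\mbox{ for all }g\in G\}$ be the lattice of
$G$-invariant Laurent monomials. It contains the rows of $E$. The definition says
that, for $\alpha\in\QQ^n$,
\begin{equation}\label{dual}
\ee[\alpha]\in\widetilde G\quad\Longleftrightarrow\quad \alpha E\in M.
\end{equation}
Hence the dual of $\widetilde G$ is $\{g\in G_f: g^m=1\mbox{ for all }m\in M\}$.
This group is $G$, because the characters of the torus $(\CC^*)^n/G$ separate its
points.

\section{Euler characteristics}
The Euler characteristic $\chi$ with compact support is additive on complex
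algebraic varieties, and it is multiplicative for products and for finite
coverings. If a finite abelian group $G$ acts on a variety $X$, the
{\em orbifold Euler characteristic} \cite{DHVW} and its {\em reduced} version
\cite{EG1} are
$$
\chi(X,G)=\frac{1}{|G|}\sum_{g,h\in G}\chi(X^{g}\cap X^{h}),\qquad
\overline\chi(X,G)=\chi(X,G)-|G|,
$$
where $X^g$ is the fixed point set of $g$. The first of them is additive, and
$\chi(\CC^n,G)=|G|$ for a linear action. If all points of $X$ have the same
isotropy subgroup $H$, then $X\to X/G$ is a covering of degree $|G|/|H|$, so that
\begin{equation}\label{isotropy}
\chi(X,G)=\frac{|H|^2}{|G|}\,\chi(X)=|H|\cdot\chi(X/G).
\end{equation}

\begin{lemma}\label{torus}
Let $T\cong(\CC^*)^r$ be a torus with the lattice of characters $L$. Let
$y_1,\dots,y_k$ $(0\le k\le r)$ be characters forming a basis of a sublattice
$L'\subset L$, and let $U=\{t\in T: y_1(t)+\dots+y_k(t)\ne1\}$. Then $\chi(U)=0$
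if $k<r$, and $\chi(U)=(-1)^k\,|L/L'|$ if $k=r$.
\end{lemma}

\begin{proof}
The part of a coordinate subspace of $\CC^k$ on which $z_1+\dots+z_k\ne1$ has
Euler characteristic $1-1=0$, except for the subspace $\{0\}$, where it has Euler
characteristic $1$. By inclusion and exclusion, the set
$P=\{z\in(\CC^*)^k: z_1+\dots+z_k\ne1\}$ has $\chi(P)=(-1)^k$.

The set $U$ is the preimage of $P$ under $(y_1,\dots,y_k):T\to(\CC^*)^k$. By the
elementary divisor theorem, this map has the form
$(t_1,\dots,t_r)\mapsto(t_1^{d_1},\dots,t_k^{d_k})$, $d_i\ge1$, in suitable
coordinates on the two tori. Thus $U$ is the product of $(\CC^*)^{r-k}$ and a
covering of $P$ of degree $d_1\cdots d_k$. For $k<r$ the first factor has Euler
characteristic $0$. For $k=r$ the degree is $|L/L'|$.
\end{proof}

\section{Duality for orbifold Euler characteristics}
Let $f$ be any invertible polynomial, $V_f=f^{-1}(1)\subset\CC^n$ its Milnor
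fibre, and $G$ any subgroup of $G_f$. For $J\subset\{1,\dots,n\}$, put
$$
G(J)=\{g\in G: g_j=1\mbox{ for }j\notin J\}.
$$
We use the same notation for $\widetilde G$. A {\em zero block} of $E$ is a pair
$(I,J)$ of possibly empty subsets of $\{1,\dots,n\}$ such that $|I|+|J|=n$ and
$E_{ij}=0$ for all $i\in I$, $j\in J$.

\begin{theorem}
With the sum taken over the zero blocks of $E$,
\begin{equation}\label{formula}
\overline\chi(V_f,G)=-\sum_{(I,J)}(-1)^{|I|}\,|\widetilde G(I)|\cdot|G(J)|.
\end{equation}
Consequently,
$$
\overline\chi(V_{\widetilde f},\widetilde G)=(-1)^n\,\overline\chi(V_f,G).
$$
\end{theorem}

\begin{proof}
The tori $T_J=\{x\in\CC^n: x_j=0\Leftrightarrow j\in J\}$ partition $\CC^n$, and
each point of $T_J$ has the isotropy subgroup $G(J)$. By additivity and
(\ref{isotropy}),
\begin{equation}\label{sum}
-\overline\chi(V_f,G)=\chi(\CC^n\setminus V_f,G)
=\sum_J|G(J)|\cdot\chi\bigl((T_J\setminus V_f)/G\bigr).
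\end{equation}

Fix $J$, and let $I$ be the set of all $i$ with $E_{ij}=0$ for every $j\in J$.
On $T_J$ we have $f=\sum_{i\in I}x^{E_i}$. The quotient $T_J/G$ is a torus of
dimension $n-|J|$ with the lattice of characters
$$
L=\{m\in M: m_j=0\mbox{ for }j\in J\},
$$
and the rows $E_i$, $i\in I$, form a basis of a sublattice $L'\subset L$.
In particular $|I|\le n-|J|$, so the only possible zero block with the second
entry $J$ is $(I,J)$. If $|I|<n-|J|$, there is no such block, and the term of $J$
in (\ref{sum}) vanishes by Lemma~\ref{torus}.

If $|I|=n-|J|$, the rows $E_i$, $i\in I$, span $L\otimes\QQ$. Hence
$$
L=\{\alpha E\in M:\ \alpha\in\QQ^n,\ \alpha_i=0\mbox{ for }i\notin I\}.
$$
By (\ref{dual}), the homomorphism $\alpha E\mapsto\ee[\alpha]$ maps $L$ onto
$\widetilde G(I)$, and its kernel is $L'$. By Lemma~\ref{torus}, the term of $J$
in (\ref{sum}) is $(-1)^{|I|}\,|\widetilde G(I)|\cdot|G(J)|$. This gives
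(\ref{formula}).

Finally, $(I,J)$ is a zero block of $E$ exactly when $(J,I)$ is a zero block of
$E^T$, and the dual of $\widetilde G$ is $G$. So formula (\ref{formula}) for
$(\widetilde f,\widetilde G)$ is the same sum with $(-1)^{|I|}$ replaced by
$(-1)^{|J|}=(-1)^n(-1)^{|I|}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH2} P.~Berglund, M.~Henningson: Landau--Ginzburg orbifolds, mirror
symmetry and the elliptic genus. Nuclear Phys. B {\bf 433} (1995), 311--332.

\bibitem{BH1} P.~Berglund, T.~H\"ubsch: A generalized construction of mirror
manifolds. Nuclear Phys. B {\bf 393} (1993), 377--391.

\bibitem{Borisov} L.~A.~Borisov: Berglund--H\"ubsch mirror symmetry via vertex
algebras. Comm. Math. Phys. {\bf 320} (2013), 73--99; arXiv:1007.2633.

\bibitem{DHVW} L.~Dixon, J.~A.~Harvey, C.~Vafa, E.~Witten: Strings on orbifolds.
Nuclear Phys. B {\bf 261} (1985), 678--686.

\bibitem{EG1} W.~Ebeling, S.~M.~Gusein-Zade: Orbifold Euler characteristics for
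dual invertible polynomials. Mosc. Math. J. {\bf 12} (2012), 49--54;
arXiv:1107.5542.

\bibitem{EG2} W.~Ebeling, S.~M.~Gusein-Zade: Saito duality between Burnside rings
for invertible polynomials. Bull. Lond. Math. Soc. {\bf 44} (2012), 814--822;
arXiv:1105.1964.

\bibitem{EG3} W.~Ebeling, S.~M.~Gusein-Zade: On the orbifold Euler
characteristics of dual invertible polynomials with non-abelian symmetry groups.
arXiv:1811.05781.

\bibitem{EGT} W.~Ebeling, S.~M.~Gusein-Zade, A.~Takahashi: Orbifold E-functions
of dual invertible polynomials. J. Geom. Phys. {\bf 106} (2016), 184--191;
arXiv:1509.04101.

\bibitem{Gammage} B.~Gammage: Mirror symmetry for Berglund--H\"ubsch Milnor
fibers. arXiv:2010.15570.

\bibitem{HL} A.~Harder, S.~Lee: Irregular Hodge numbers of stacky Clarke mirror
pairs. arXiv:2408.09016.

\bibitem{Krawitz} M.~Krawitz: FJRW rings and Landau--Ginzburg mirror symmetry.
arXiv:0906.0796.

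\bibitem{Kreuzer} M.~Kreuzer: The mirror map for invertible LG models.
Phys. Lett. B {\bf 328} (1994), 312--318.

\bibitem{Var} A.~N.~Varchenko: Zeta-function of monodromy and Newton's diagram.
Invent. Math. {\bf 37} (1976), 253--262.

\end{thebibliography}

\end{document}
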